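\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\Ric{{\mathrm{Ric}}}
\def\Rm{{\mathrm{Rm}}}
\def\dive{{\mathrm{div}}}

\title{Codazzi Tensors and Nonnegative Isotropic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study closed analytic manifolds of dimension $n\geq4$ with nonnegative
isotropic curvature whose Schouten tensor is a Codazzi tensor. We show that they
are locally conformally flat or locally symmetric, provided that the sectional
curvature between two Ricci eigenspaces depends only on the two eigenspaces. This
condition is automatic if the Ricci tensor has $n$ distinct eigenvalues at one
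point, or at most two on an open set. The result extends Brendle's theorem on
Einstein manifolds and applies, in particular, to metrics with harmonic curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a connected Riemannian manifold with $n\geq4$, Weyl tensor $W$
and Schouten tensor
$$
P=\frac{1}{n-2}\Big(\Ric-\frac{\mathrm{scal}}{2(n-1)}\,g\Big)\,.
$$
The Weyl tensor is \emph{harmonic}, that is, divergence free, exactly when $P$ is
a Codazzi tensor. If moreover the scalar curvature is constant, $g$ has
\emph{harmonic curvature}. These are the main classes of metrics to which the
theory of Codazzi tensors is applied in~\cite[Chapter~16]{besse}. They contain the
Einstein metrics, and it is an old problem to decide which positivity conditions
force them to be standard.

Following Micallef and Moore~\cite{micmoo}, $g$ has \emph{nonnegative isotropic
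curvature} if
\begin{equation}\label{pic}
R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\geq0
\end{equation}
for every orthonormal four--frame, where $R_{1313}$ is a sectional curvature. It
has \emph{positive} isotropic curvature if the inequality is strict. For closed
manifolds, two lines of results descend from the theorem of
Tachibana~\cite{tachibana}.
\begin{itemize}
\item An \emph{Einstein} metric with nonnegative isotropic curvature is locally
symmetric, and one with positive isotropic curvature has constant sectional
curvature. This is the theorem of Brendle~\cite{brendle}. The four--dimensional
case, where one can work with $W^\pm$, is due to Micallef and Wang~\cite{micwang}.
\item For metrics with harmonic Weyl tensor or harmonic curvature, rigidity is
known under positivity or partial positivity of the \emph{curvature operator}. See
Tran~\cite{tran}, Petersen--Wink~\cite{petwink},
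Colombo--Mariani--Rigoli~\cite{cmr} and Li--Petersen~\cite{lipet}.
\end{itemize}
The assumptions in the second group imply that the Ricci curvature is nonnegative.
Positive isotropic curvature does not, and it is preserved by connected
sums~\cite{micwang}.

It is natural to expect that Brendle's theorem holds for all metrics with harmonic
Weyl tensor, with the locally conformally flat ones as the only further examples.
Theorem~\ref{mainteo} proves this for analytic metrics, in every dimension, under
one condition on the eigenspaces of $P$. The condition is necessary for the
conclusion, and it is empty when the eigenvalues are simple. We have not been able
to remove it in general.

The proof starts from the theorem of Derdzi\'nski and Shen~\cite{dershen}, which
puts the curvature tensor in block form with respect to the eigenspaces of a
Codazzi tensor. We then apply the maximum principle to a function on frames
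adapted to these eigenspaces. Working with an extremal frame is an idea
from~\cite{brendle}, but our function is a different one, suggested by Kulkarni's
criterion for conformal flatness~\cite{kulkarni}. The main new point is the
combinatorial inequality in Lemma~\ref{combi}.

Section~\ref{examples} contains examples, one of which shows that the curvature
assumption is sharp. In the last section we remove the extra condition when there
are at most two eigenvalues. This includes the totally geodesic case in the
structure theorem of Catino, Mantegazza and Mazzieri~\cite{cmm}. We then deduce the
consequences for harmonic curvature.

\section{Harmonic Weyl Tensors and Isotropic Curvature}

We consider the following condition, where $E_1,\dots,E_r$ are the eigenspaces of
$P$ or, equivalently, of the Ricci tensor.
\begin{itemize}
\item[$(*)$] \emph{On some nonempty open set the eigenvalues of $P$ have constant
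multiplicities and, at each point, for $i\neq j$, all the planes $X\wedge Y$ with
$X\in E_i$ and $Y\in E_j$ have the same sectional curvature.}
\end{itemize}

\begin{teo}\label{mainteo}
Let $(M^n,g)$, $n\geq4$, be a closed, connected, analytic Riemannian manifold with
harmonic Weyl tensor and nonnegative isotropic curvature. If $(*)$ holds, then
$(M^n,g)$ is locally conformally flat or locally symmetric. If in addition the
isotropic curvature is positive at one point, it is locally conformally flat.
\end{teo}

We use Brendle's theorem as stated in the introduction, and the following two facts.
\begin{itemize}
\item If $X,Y,Z$ are eigenvectors of a Codazzi tensor, and the eigenvalue of $Z$ is
different from those of $X$ and $Y$, then $\Rm(X,Y)Z=0$~\cite{dershen}.
\item An Einstein manifold of dimension at least four with nonnegative isotropic
curvature is flat or has positive scalar curvature~\cite{micwang}. In particular, if
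it is complete and not flat, it is compact.
\end{itemize}
Replacing $e_4$ by $-e_4$ in~\eqref{pic}, we see that the sectional curvatures in any
orthonormal frame satisfy
\begin{equation}\label{cycle}
k_{ac}+k_{ad}+k_{bc}+k_{bd}\geq0\qquad\text{for all distinct }a,b,c,d\,.
\end{equation}
The proof of the theorem needs five lemmas. We write $\tau_{xy}$ for the
transposition of the indices $x$ and $y$.

\begin{lemma}\label{combi}
Let $k_{ab}=k_{ba}$, for $a\neq b$ in $\{1,\dots,n\}$, be real numbers
satisfying~\eqref{cycle}. For every ordered quadruple $Q=(a,b,c,d)$ of distinct
indices, set
$$
A(Q)=k_{ac}+k_{bd}-k_{ad}-k_{bc}\,.
$$
If $Q$ maximizes $A$, then
\begin{equation}\label{keyineq}
\sum_{x<y}k_{xy}\big(A(Q)-A(\tau_{xy}Q)\big)\geq0\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=(1,2,3,4)$ and write $A=A(Q)$. Since $\tau_{12}$ changes the sign of $A$, the
maximum is nonnegative, and we may assume $A>0$. Set
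$$
\mathsf p=k_{12}+k_{34}\,,\qquad \mathsf q=k_{13}+k_{24}\,,\qquad
\mathsf r=k_{14}+k_{23}\,,
$$
so that $A=\mathsf q-\mathsf r$. The difference $A-A(\tau Q)$ equals $2A$ for
$\tau=\tau_{12},\tau_{34}$, equals $\mathsf p-\mathsf r$ for
$\tau=\tau_{13},\tau_{24}$, and equals $\mathsf q-\mathsf p$ for
$\tau=\tau_{14},\tau_{23}$. Maximality gives $\mathsf p\geq\mathsf r$,
and~\eqref{cycle} gives $\mathsf p+\mathsf r\geq0$. The terms of~\eqref{keyineq}
with $x,y\leq4$ add up to
$$
2A\mathsf p+\mathsf q(\mathsf p-\mathsf r)+\mathsf r(\mathsf q-\mathsf p)
=3A\mathsf p\,.
$$

Fix $j>4$. For $a\leq4$, put $x_a=k_{aj}$ and $h_a=A-A(\tau_{aj}Q)\geq0$. Then
$$
h_1=k_{13}-k_{14}-x_3+x_4\,,\quad h_3=k_{13}-k_{23}-x_1+x_2\,,\quad
h_1+h_2=h_3+h_4=A\,.
$$
Hence $t=h_1/A$ and $s=h_3/A$ lie in $[0,1]$,
\begin{equation}\label{diffs}
x_1-x_2=k_{13}-k_{23}-As\,,\qquad x_3-x_4=k_{13}-k_{14}-At\,,
\end{equation}
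and the terms of~\eqref{keyineq} with $x\leq4$ and $y=j$ add up to $Ab_j$, where
$$
b_j=tx_1+(1-t)x_2+sx_3+(1-s)x_4\,.
$$
The terms with $x,y>4$ vanish. It is therefore enough to prove
\begin{equation}\label{goal}
\sum_{j>4}b_j\geq-\tfrac32(\mathsf p+\mathsf r)\,,
\end{equation}
because the sum in~\eqref{keyineq} is then at least $\frac32A(\mathsf p-\mathsf r)$.

We first show that $b_j\geq-\frac12(\mathsf p+\mathsf r)$ for each $j$. Let
$\delta=k_{14}-k_{23}$ and $\varepsilon=k_{34}-k_{12}$. By~\eqref{cycle}, the number
$x_1+x_3$ is bounded below by both $-k_{12}-k_{23}$ and $-k_{14}-k_{34}$. Likewise,
$x_2+x_4$ is bounded below by both $-k_{12}-k_{14}$ and $-k_{23}-k_{34}$. That is,
$$
x_1+x_3\geq-\tfrac12(\mathsf p+\mathsf r)+\tfrac12|\delta+\varepsilon|\,,\qquad
x_2+x_4\geq-\tfrac12(\mathsf p+\mathsf r)+\tfrac12|\delta-\varepsilon|\,.
$$
With $\theta=(t+s)/2$ and $\beta=t-s$, both $\theta$ and $1-\theta$ are at least
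$|\beta|/2$. Using~\eqref{diffs}, we get
\begin{align*}
b_j&=\theta(x_1+x_3)+(1-\theta)(x_2+x_4)+\tfrac12\beta(\delta+A\beta)\\
&\geq-\tfrac12(\mathsf p+\mathsf r)
+\tfrac14|\beta|\big(|\delta+\varepsilon|+|\delta-\varepsilon|\big)
+\tfrac12\beta\delta\ \geq\ -\tfrac12(\mathsf p+\mathsf r)\,.
\end{align*}

Next we count the negative $b_j$. Assign to each $j$ a \emph{type}
$(a,c)\in\{1,2\}\times\{3,4\}$ such that $x_a=\min(x_1,x_2)$ and
$x_c=\min(x_3,x_4)$. Then $b_j\geq k_{aj}+k_{cj}$. By~\eqref{cycle}, two indices of
the same type cannot both have $b_j<0$, so at most four of the $b_j$ are negative.

If there are four, one index $j$ has type $(1,4)$ and another, $j'$, has type
$(2,3)$. Denote by a prime the quantities attached to $j'$. By~\eqref{diffs}, we have
$s\geq s'$ and $t\leq t'$. With $y_a=x_a+x_a'$, $\bar t=(t+t')/2$ and
$\bar s=(s+s')/2$, the same relations give
$$
b_j+b_{j'}=\bar t\,y_1+(1-\bar t)\,y_2+\bar s\,y_3+(1-\bar s)\,y_4-A(t-t')(s-s')\,.
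$$
The first four terms form a convex combination of the numbers $y_a+y_c$ with
$a\in\{1,2\}$ and $c\in\{3,4\}$, which are nonnegative by~\eqref{cycle}. So
$b_j+b_{j'}\geq0$. In all cases $\sum_jb_j$ is bounded below by a sum of at most
three negative terms, and~\eqref{goal} follows.
\end{proof}

From now on $(M^n,g)$ is closed, connected and analytic, and $P$ is a Codazzi tensor.
Let $r$ be the largest number of distinct eigenvalues of $P$, and let $M_0$ be the
open set where it is attained. The next lemma is a simple case of analytic
perturbation theory in several variables (compare~\cite{kurpau}).

\begin{lemma}\label{regular}
The set $M_0$ is dense. There is a closed set $Z$, contained in a countable union of
submanifolds of codimension at least two, such that near every point of
$M\setminus Z$ the $r$ eigenprojections of $P$ extend analytically from $M_0$.
\end{lemma}

\begin{proof}
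Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues, repeated according to their
multiplicity, and let
$$
D_l=\sum_{|S|=l}\ \prod_{a<b\in S}(\lambda_a-\lambda_b)^2\,.
$$
These functions are analytic, $D_l\equiv0$ for $l>r$, and $M_0=\{D_r\neq0\}$.
Stratify the zero set of $D_r$. Outside a countable union of submanifolds of
codimension at least two, each of its points has an analytic chart $(x_1,x')$ in
which $D_r=x_1^{\,l}u$ with $u\neq0$. It suffices to extend the projections at such
a point.

Write $P$ as a symmetric matrix in an analytic orthonormal frame, and extend it
holomorphically to a small polydisc. For $x_1\neq0$ it has exactly $r$ distinct
eigenvalues, so its spectral projections are multivalued holomorphic functions with
finite monodromy. After a substitution $x_1=t^N$, each of them is a Laurent series
$\sum_\nu c_\nu(x')t^\nu$. For real $x'$, Rellich's
theorem~\cite[Chapter~II, \S6]{kato} says that this series is an analytic function of
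$x_1$ near $0$. Thus, unless $\nu$ is a nonnegative multiple of $N$, the coefficient
$c_\nu$ vanishes for real $x'$, hence identically.
\end{proof}

Assume now $(*)$. Near a point of $M\setminus Z$, let $E_1,\dots,E_r$ be the extended
eigendistributions, of ranks $m_1,\dots,m_r$. We call them \emph{blocks}. Since
$M\setminus Z$ is connected, the curvature condition in $(*)$ holds there by
analyticity.

By the theorem of Derdzi\'nski and Shen and the symmetries of $\Rm$, a component of
$\Rm$ vanishes unless its arguments lie in a single block, or are of type
$(E_i,E_j,E_i,E_j)$ up to these symmetries. The first Bianchi identity shows that
$\Rm(X,Y,X',Y')$ is symmetric in $X,X'\in E_i$ and in $Y,Y'\in E_j$, for $i\neq j$.
By $(*)$, it is then a multiple of $\langle X,X'\rangle\langle Y,Y'\rangle$. As the
Ricci tensor is scalar on $E_i$, the restriction of $\Rm$ to $E_i$ is an algebraic
Einstein tensor. Consequently,
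\begin{equation}\label{split}
W=W^0+U_1+\dots+U_r\,,
\end{equation}
where $W^0$ is invariant under $H=O(E_1)\times\dots\times O(E_r)$ and $U_i$ is an
algebraic Weyl tensor on $E_i$. In particular, $U_i=0$ if $m_i\leq3$.

Let $e_1,\dots,e_n$ be an orthonormal frame adapted to the blocks. For a covariant
four--tensor $V$ and $a\neq b$, we average over $H$ and set
$$
[V]_{ab}=\int_HV(he_a,he_b,he_a,he_b)\,dh\,,\qquad k_{ab}=[\Rm]_{ab}\,,\qquad
w_{ab}=[W]_{ab}\,.
$$
These numbers depend only on the blocks containing $e_a$ and $e_b$. The $k_{ab}$
satisfy~\eqref{cycle}. The $w_{ab}$ are the sectional curvatures of $W^0$, and they
determine it. Moreover,
\begin{equation}\label{wk}
w_{ab}=k_{ab}-\lambda_a-\lambda_b\,,\qquad\sum_{b\neq a}w_{ab}=0\,.
\end{equation}

\begin{lemma}\label{laplace}
On $M\setminus Z$ we have
\begin{equation}\label{lapw}
\Delta w_{ab}=\sum_{x<y}(k_{xy}+2\gamma_{xy})
\big(w_{ab}-w_{\tau_{xy}(a)\tau_{xy}(b)}\big)\,.
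\end{equation}
Here $\gamma_{xy}=0$ if $e_x$ and $e_y$ lie in the same block. If $e_x\in E_i$ and
$e_y\in E_j$ with $i\neq j$, then
$$
\gamma_{xy}=\frac{1}{m_im_j}\sum_{e_c\in E_i,\ e_d\in E_j}
|\langle\nabla e_c,e_d\rangle|^2\geq0\,.
$$
\end{lemma}

\begin{proof}
We identify $\Lambda^2$ with the skew endomorphisms, which act on tensors as
derivations, and we set $\xi_{xy}=e_x\wedge e_y$. Call $\xi$ \emph{mixed} if
$\xi=\sum_{i<j}\xi^{ij}$ with $\xi^{ij}\in E_i\wedge E_j$. We claim that for mixed
$\xi$
\begin{equation}\label{second}
[\xi\cdot\xi\cdot W]_{ab}=-2\sum_{i<j}\frac{|\xi^{ij}|^2}{m_im_j}
\sum_{e_x\in E_i,\ e_y\in E_j}\big(w_{ab}-w_{\tau_{xy}(a)\tau_{xy}(b)}\big)\,.
\end{equation}

The tensors $U_l$ do not contribute to the left hand side. Indeed, let $X=he_a$ and
$Y=he_b$. Since $\xi X$ is orthogonal to the block of $X$, the terms of
$(\xi\cdot\xi\cdot U_l)(X,Y,X,Y)$ containing both $X$ and $\xi X$ vanish, and the
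same holds for $Y$. There remain $U_l(\xi^2X,Y,X,Y)$, $U_l(\xi X,Y,\xi X,Y)$ and the
terms with $X$ and $Y$ exchanged. The first can be nonzero only if $X,Y\in E_l$, and
the second only if $Y\in E_l$ and $X\notin E_l$. In both cases, averaging over $Y$
for fixed $X$ gives a trace of $U_l$, which is zero.

The map $\xi\mapsto[\xi\cdot\xi\cdot W^0]_{ab}$ is an $H$--invariant quadratic form.
The $H$--modules $E_i\wedge E_j$ are irreducible and pairwise inequivalent, so this
form is a linear combination of the $|\xi^{ij}|^2$. To find the coefficients, we sum
it over the basis $\xi_{xy}$ of $E_i\wedge E_j$. The tensor
$\sum\xi_{xy}\cdot\xi_{xy}\cdot W^0$ is $H$--invariant, and a rotation in the plane of
$e_x,e_y$ shows that
$$
(\xi_{xy}\cdot\xi_{xy}\cdot W^0)(e_a,e_b,e_a,e_b)
=2\big(w_{\tau_{xy}(a)\tau_{xy}(b)}-w_{ab}\big)\,.
$$
This proves~\eqref{second}.

Since $P$ is a Codazzi tensor, $W$ is divergence free and satisfies the second
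Bianchi identity. Commuting derivatives gives the Weitzenb\"ock formula
(see~\cite{petwink})
$$
\Delta W=-\frac12\sum_{x<y,\ z<v}R_{xyzv}\ \xi_{xy}\cdot\xi_{zv}\cdot W\,.
$$
If $e_x$ and $e_y$ lie in the same block, then $\xi_{xy}$ is in the Lie algebra of
$H$, so $[\xi_{xy}\cdot V]_{ab}=0$ for every $V$. On $E_i\wedge E_j$, with $i\neq j$,
the curvature operator is multiplication by $k_{xy}$. Hence~\eqref{second} gives
\begin{equation}\label{avlap}
[\Delta W]_{ab}=\sum_{x<y}k_{xy}\big(w_{ab}-w_{\tau_{xy}(a)\tau_{xy}(b)}\big)\,,
\end{equation}
where the pairs lying in a single block contribute zero.

Finally, write $\nabla=\widehat\nabla+\omega$, where $\widehat\nabla$ is the metric
connection obtained by projecting onto the blocks and $\omega$ is a one--form with
mixed values. The averages $[\,\cdot\,]_{ab}$ commute with $\widehat\nabla$. Take an
orthonormal frame $v_s$ that is $\nabla$--parallel at the point under consideration,
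and put $\omega_s=\omega(v_s)$. Then
$$
\Delta W=\sum_s\Big(\widehat\nabla_s\widehat\nabla_sW
+(\widehat\nabla_s\omega_s)\cdot W+2\,\omega_s\cdot\widehat\nabla_sW
+\omega_s\cdot\omega_s\cdot W\Big)\,.
$$
The tensors $W$ and $\widehat\nabla_sW$ are invariant under a change of sign on any
block. A mixed endomorphism applied to such a tensor gives a tensor with zero
average. Therefore,
$$
[\Delta W]_{ab}=\Delta w_{ab}+\sum_s[\omega_s\cdot\omega_s\cdot W]_{ab}\,,
$$
and~\eqref{lapw} follows from~\eqref{second} and~\eqref{avlap}.
\end{proof}

The last two lemmas do not use $(*)$. Recall from~\cite[Proposition~16.11]{besse}
that an eigenvalue $\lambda$ of constant multiplicity $m\geq2$ has an integrable
eigendistribution $E$. Its leaves are umbilical, $\lambda$ is constant on them, and
their mean curvature vector $\eta$ satisfies $(\lambda-P)\eta=\nabla\lambda$. The
following statement is the analogue of Reckziegel's completeness theorem for
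curvature surfaces~\cite{reck}.

\begin{lemma}\label{complete}
Every local leaf of $E$ extends to a complete, immersed, analytic, umbilical
submanifold. Along it, $|\eta|$ is constant and the tangent space is the whole
$\lambda$--eigenspace of $P$.
\end{lemma}

\begin{proof}
Let $\mathcal U\subset M\times\RR$ be the union of the graphs of all the local
analytic eigenvalues of $P$ of constant multiplicity $m$. It is locally
diffeomorphic to $M$, and it carries the metric $g$, the function $\lambda$ and the
distribution $E$. We show that the leaves of $E$ in $\mathcal U$ are complete.

Since $\Rm(E,E)E\subset E$, the Codazzi--Mainardi equation shows that $\eta$ is
parallel in the normal bundle. A unit speed geodesic $c$ of a leaf therefore solves
$$
\nabla_t\dot c=\eta\,,\qquad\nabla_t\eta=-|\eta|^2\dot c\,.
$$
As $M$ is closed, the solutions of this system in $M$ exist for all times and depend
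smoothly on the initial data.

Suppose that $c$ stays in $\mathcal U$ for $0\leq t<t_0$. Vary it through geodesics
of nearby leaves, and let $Y$ be the variation field. Then $Y$ is bounded on
$[0,t_0)$. The Codazzi equation for $P$ gives
$$
\nabla_t\big((P-\lambda)Y\big)=(Y\lambda)\,\dot c\,,
$$
so $(P-\lambda)Y$ is a parallel normal field. Choosing $n-m$ variations for which
these fields are orthonormal, we see that the inverse of $P-\lambda$ on $E^\perp$ is
bounded on $[0,t_0)$. Hence $\lambda$ has multiplicity exactly $m$ at $c(t_0)$.

Near $c(t_0)$, the spectral projection for the $m$ eigenvalues close to $\lambda$ is
analytic. On an open subset, $P$ is scalar on the range of this projection, so the
same is true on a whole neighborhood of $c(t_0)$. Thus $c$ continues in $\mathcal U$.
\end{proof}

\begin{lemma}\label{reducible}
If $g$ has nonnegative isotropic curvature and is a nontrivial Riemannian product on
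some open set, then it is locally symmetric.
\end{lemma}

\begin{proof}
By analyticity, the universal cover is a Riemannian
product~\cite[Chapters~II and~IV]{kn}. For $X$ and $Y$ tangent to different factors,
the equation $(\nabla_XP)(Y,Y)=(\nabla_YP)(X,Y)$ gives $X(\mathrm{scal})=0$. So the
Ricci tensor is a Codazzi tensor of constant trace. If $\rho_x$ are its eigenvalues
and $K_{xy}$ are the sectional curvatures in an eigenbasis adapted to the product,
Simons' identity reads
$$
\tfrac12\Delta|\Ric|^2=|\nabla\Ric|^2+\sum_{x<y}K_{xy}(\rho_x-\rho_y)^2\,.
$$
We show that each factor contributes a nonnegative amount to the sum. This is clear
if its dimension $d$ is at most two.

Let $d\geq3$. Taking one index in the other factor, \eqref{cycle} gives
$K_{xy}+K_{xz}\geq0$ for distinct $x,y,z$ in our factor. Thus the pairs with negative
curvature are disjoint. Suppose that $K_{12}=-\kappa<0$. If $d\geq4$, we use
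$$
\sum_{x\in\{1,2\},\ y\in\{3,4\}}(\rho_x-\rho_y)^2
\geq(\rho_1-\rho_2)^2+(\rho_3-\rho_4)^2\,.
$$
The four curvatures $K_{xy}$ with these indices are at least $\max(\kappa,-K_{34})$,
so they compensate the terms of the pairs $\{1,2\}$ and $\{3,4\}$. We apply this with
each of the other negative pairs in the role of $\{3,4\}$, or with any pair disjoint
from $\{1,2\}$ if there is no other. If $d=3$, then
$K_{13},K_{23}\geq\kappa$ and $\rho_3\geq\max(\rho_1,\rho_2)$. So one of the two
positive terms compensates the negative one.

Integrating, we get $\nabla\Ric=0$. The irreducible factors of the universal cover
are then complete Einstein manifolds. Those of dimension at most three have constant
curvature. The others are flat or compact, and they are symmetric by Brendle's
theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainteo}]
If $r=1$, the metric is Einstein and Brendle's theorem applies. Let $r\geq2$. By
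Lemma~\ref{reducible} and analyticity, it suffices to find an open set on which $g$
is a nontrivial product or $W=0$.

On $M\setminus Z$, define $A(Q)$ as in Lemma~\ref{combi} from the averaged curvatures
$k_{ab}$, and set
$$
F=\max_QA(Q)\,.
$$
This is a well defined, continuous, bounded and nonnegative function. By~\eqref{wk},
$A(Q)$ is unchanged if $k$ is replaced by $w$. So Lemma~\ref{laplace} gives
\begin{equation}\label{lapA}
\Delta A(Q)=\sum_{x<y}k_{xy}\big(A(Q)-A(\tau_{xy}Q)\big)
+2\sum_{x<y}\gamma_{xy}\big(A(Q)-A(\tau_{xy}Q)\big)\,.
\end{equation}
At a point where $Q$ is maximizing, the first sum is nonnegative by
Lemma~\ref{combi}, and every term of the second is nonnegative. Hence, at each point,
$F$ is touched from below by a smooth function with nonnegative Laplacian there. It
follows that $F$ is subharmonic on $M\setminus Z$. The closed set $Z$ has zero
capacity, so it is removable for bounded subharmonic
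functions~\cite[Chapters~2 and~7]{hkm}. Since $M$ is closed, $F$ is constant.

\smallskip
\emph{The case $F>0$.} Choose an open set $\Omega\subset M_0$, carrying an adapted
frame, on which each $\gamma_{xy}$ is either identically zero or nowhere zero. Join
two indices $x,y$ by an edge if they lie in the same block, or if $\gamma_{xy}\neq0$
on $\Omega$.

Fix a point of $\Omega$. If $Q$ is maximizing there, then $A(Q)$ has a local maximum
at that point, because $F$ is constant. So $\Delta A(Q)\leq0$, and all the terms of
the second sum in~\eqref{lapA} vanish. Thus $\tau_{xy}Q$ is again maximizing for every
edge $\{x,y\}$. If the graph were connected, these transpositions would generate the
symmetric group, and every quadruple would be maximizing. This is impossible, since
exchanging the first two entries of $Q$ changes the sign of $A(Q)>0$.

The graph is therefore disconnected. By the definition of $\gamma_{xy}$, the sum of
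the blocks in one of its components is a proper parallel distribution on $\Omega$.
Hence $g$ is locally a nontrivial product.

\smallskip
\emph{The case $F=0$.} Now every $A(Q)$ vanishes, so $w_{ac}-w_{bc}$ is independent
of $c\notin\{a,b\}$. Summing over $c$ and using~\eqref{wk}, we find that this
difference is zero. So all the $w_{ab}$ are equal, hence zero, and~\eqref{split}
becomes $W=U_1+\dots+U_r$.

If $W$ is not identically zero, some $U=U_i$ is nowhere zero on an open set
$\Omega\subset M_0$. Let $E=E_i$, which has rank at least four. By the Gauss
equation, the leaves of $E$ in $\Omega$ are Einstein and have Weyl tensor $U$. Let
$L$ be the complete extension of one of them, given by Lemma~\ref{complete}. It is
Einstein by analyticity, and its isotropic curvatures are those of $M$ increased by
$4|\eta|^2$. As $L$ is not flat, it is compact with positive scalar curvature.

If $\eta\neq0$, then $L$ has positive isotropic curvature. Brendle's theorem would
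give $U=0$, a contradiction. So the leaves of $E$ in $\Omega$ are totally geodesic
and, again by Brendle's theorem, locally symmetric. The kernel
$$
\mathcal K=\{v\in E:\ U(\cdot,\cdot,\cdot,v)=0\}
$$
is then parallel along each leaf. A plane spanned by a vector of $\mathcal K$ and a
vector of $E$ orthogonal to $\mathcal K$ would have zero curvature. On the other
hand, $U$ vanishes on such a plane, so its curvature would be a positive multiple of
the scalar curvature of $L$. Since $\mathcal K\neq E$, we conclude that
$\mathcal K=0$.

Let $X_1,X_2,X_3$ be sections of $E$, and let $\nu,\nu'$ be sections of $E^\perp$.
The tensor $W$ vanishes whenever one argument lies in $E$ and another in $E^\perp$.
Differentiation along $E$ preserves both distributions. Hence, in the Bianchi
identity
$$
(\nabla_\nu W)(X_1,X_2,X_3,\nu')+(\nabla_{X_1}W)(X_2,\nu,X_3,\nu')
+(\nabla_{X_2}W)(\nu,X_1,X_3,\nu')=0\,,
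$$
the last two terms vanish, and the first equals $-W(X_1,X_2,X_3,\nabla_\nu\nu')$. So
the $E$--component of $\nabla_\nu\nu'$ lies in $\mathcal K=0$. Thus $E$ is parallel
on $\Omega$, and $g$ is locally a nontrivial product.

\smallskip
It remains to prove the last assertion. Suppose that $g$ is locally symmetric, with
positive isotropic curvature at one point, hence everywhere. A product of two factors
of dimension at least two has a vanishing isotropic curvature. So the universal cover
is either irreducible, or the product of a line with an irreducible space. The
irreducible space is Einstein, and it has constant curvature, either by Brendle's
theorem or because it is three--dimensional. In both cases $W=0$.
\end{proof}

\begin{rem}
Condition $(*)$ is necessary for the conclusion. The sectional curvatures in question
equal $\lambda_i+\lambda_j$ if $W=0$, and they vanish if the Ricci tensor is parallel.
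\end{rem}

\section{Some Examples}\label{examples}

Both alternatives of Theorem~\ref{mainteo} occur. Products of round spheres have
nonnegative isotropic curvature and are locally symmetric. For distinct numbers
$a_0,\dots,a_n$ and small $\varepsilon\neq0$, the metric
$$
\Big(1+\varepsilon\sum_{i=0}^na_ix_i^2\Big)^{-2}g_{\SS^n}
$$
is conformally flat and has positive isotropic curvature. Its Ricci tensor has $n$
distinct eigenvalues at the coordinate poles.

Condition $(*)$ holds for the usual constructions of metrics with harmonic curvature.
Consider a multiply warped product $g_B+\sum_jf_j^2g_j$. Suppose that, on an open set,
each fiber is tangent to a full Ricci eigenspace and the eigenvalues along $B$ are
simple. The relevant sectional curvatures are those between the eigendirections of
$B$, together with
$$
-\frac{\nabla^2f_j(e,e)}{f_j}\qquad\text{and}\qquad
-\frac{\langle\nabla f_i,\nabla f_j\rangle}{f_if_j}\,,
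$$
where $e$ is a unit eigenvector tangent to $B$. They do not depend on the directions
chosen in the fibers. This covers Derdzi\'nski's warped products over a
circle~\cite{derd}, as well as the warped products over surfaces of Derdzinski and
Piccione~\cite{derpic} that have three distinct Ricci eigenvalues.

Finally, the curvature assumption cannot be weakened to a small negative lower bound.
For $m\geq2$ and small $\varepsilon\neq0$, consider on $\SS^1\times\mathbb{CP}^m$ the
metric
$$
g_\varepsilon=dt^2+(1+\varepsilon\cos t)^2g_{FS}\,.
$$
It is analytic and satisfies $(*)$. Being a warped product with one--dimensional base
and Einstein fiber, it has harmonic Weyl tensor. The metric $g_0$ has nonnegative
curvature operator, so the isotropic curvature of $g_\varepsilon$ is at least
$-C|\varepsilon|$. However, $|W|$ is a nonzero multiple of
$(1+\varepsilon\cos t)^{-2}$. So $g_\varepsilon$ is neither locally conformally flat
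nor locally symmetric.

\section{Two Eigenvalues and Harmonic Curvature}

We now show that $(*)$ can be dropped when there are at most two eigenvalues.

\begin{lemma}\label{two}
Let $(M^n,g)$, $n\geq4$, be closed, connected and analytic, with harmonic Weyl tensor
and nonnegative isotropic curvature. If the Ricci tensor has at most two distinct
eigenvalues at every point of some nonempty open set, then $(*)$ holds.
\end{lemma}

\begin{proof}
Since $M_0$ is dense, $r\leq2$, and we may assume $r=2$. By Lemma~\ref{regular}, the
unordered pair of multiplicities is the same at all points of $M_0$.

Suppose first that both multiplicities are at least two. Let $u$ be the difference
between the largest and the smallest eigenvalue of $P$. It is continuous on $M$, and
positive exactly on $M_0$. Each eigenvalue is constant along its own leaves, so the
mean curvature vector of each foliation is the normal part of $\nabla\log u$. Hence
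both foliations are totally geodesic for $\widehat g=u^2g$, which is therefore locally
a product on $M_0$. For $\widehat g$--unit vectors $X\in E_1$ and $Y\in E_2$, the
sectional curvature of $g$ is
$$
K(X,Y)=u\big(\nabla^2_{\widehat g}u(X,X)+\nabla^2_{\widehat g}u(Y,Y)\big)
-|du|^2_{\widehat g}\,.
$$
By~\eqref{cycle}, the average of these curvatures is nonnegative. Thus
$$
\frac1{m_1}\,\mathrm{tr}_{E_1}\nabla^2_{\widehat g}u
+\frac1{m_2}\,\mathrm{tr}_{E_2}\nabla^2_{\widehat g}u\geq0\,.
$$
By the strong maximum principle, $u$ is constant near a point where it attains its
maximum. There $K(X,Y)=0$, and $(*)$ holds.

Suppose now that an eigenvalue $\sigma$ has multiplicity $n-1$, with
eigendistribution $E$. By~\cite[Theorem~2.1]{cmm}, near a point where $d\sigma\neq0$
the metric is a warped product over an interval with fibers tangent to $E$, and $(*)$
follows.

Otherwise $\sigma$ is constant on an open set. By analyticity, $P-\sigma g$ has rank
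at most one everywhere, and it has rank one exactly on $M_0$. The leaves of $E$ are
totally geodesic and, by Lemma~\ref{complete}, they are complete and contained in
$M_0$. Let $\nu$ be a local unit normal, and let $\zeta=\nabla_\nu\nu$, which is a
globally defined section of $E$. Since $\nu$ is parallel along the leaves, for
$X,Y\in E$ we have
\begin{equation}\label{riccati}
\Rm(X,\nu,Y,\nu)=\langle\nabla_X\zeta,Y\rangle
-\langle\zeta,X\rangle\langle\zeta,Y\rangle\,.
\end{equation}
Along a unit speed geodesic $c$ of a leaf, $\varphi=\langle\zeta,\dot c\rangle$ solves
$\varphi'=\varphi^2+K(\dot c,\nu)$ on the whole line. Hence $|\zeta|^2\leq\max_M|K|$.

Let $B=W(\cdot,\nu,\cdot,\nu)$, which is the trace free part of~\eqref{riccati}. The
equation $\dive W=0$ says that $B$ is divergence free on each leaf. So the vector
field $V=B\zeta$ satisfies
$$
\dive_MV=\langle B,\nabla\zeta\rangle-B(\zeta,\zeta)=|B|^2\,.
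$$
This field is bounded and tangent to the complete leaves, so it generates a group of
diffeomorphisms of $M_0$. Their Jacobians are at least one for positive times. As
$M_0$ has finite volume, the Jacobians equal one. Therefore $B=0$, which is $(*)$.
\end{proof}

Combining this with Theorem~\ref{mainteo}, we obtain a statement that involves only
the number of Ricci eigenvalues.

\begin{teo}\label{teoapp}
Let $(M^n,g)$, $n\geq4$, be a closed, connected Riemannian manifold with nonnegative
isotropic curvature. Assume that $g$ has harmonic curvature or, more generally, that
it is analytic with harmonic Weyl tensor.
\begin{enumerate}
\item If the Ricci tensor has $n$ distinct eigenvalues at one point, then $g$ is
locally conformally flat.
\item If the Ricci tensor has at most two distinct eigenvalues on a nonempty open
set, then $g$ is locally conformally flat or locally symmetric.
\end{enumerate}
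\end{teo}

\begin{proof}
Metrics with harmonic curvature are analytic in harmonic coordinates, by a theorem of
DeTurck and Goldschmidt~\cite{detgol}. In case~(1), condition $(*)$ holds trivially
near the given point. The metric cannot be locally symmetric, since its Ricci
eigenlines would then be parallel, and $g$ would be flat. Case~(2) follows from
Lemma~\ref{two}.
\end{proof}

\begin{rem}
Suppose that $g$ has harmonic curvature and positive isotropic curvature, that $(*)$
holds, and that the closed manifold $M$ has finite fundamental group. Then $g$ is
locally conformally flat with constant scalar curvature. By the theorems of Kuiper and
Obata, it has constant sectional curvature.
\end{rem}

\begin{rem}
A counterexample to Theorem~\ref{mainteo} without $(*)$ would have between $3$ and
$n-1$ distinct Ricci eigenvalues on a dense open set. We do not know whether such a
manifold exists.
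\end{rem}

\end{document}
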